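\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\kf}{\mathfrak k}
\newcommand{\cf}{\mathfrak c}
\newcommand{\gf}{\mathfrak g}
\newcommand{\lf}{\mathfrak l}
\newcommand{\pf}{\mathfrak p}
\newcommand{\uf}{\mathfrak u}
\newcommand{\tf}{\mathfrak t}
\newcommand{\zf}{\mathfrak z}
\newcommand{\wf}{\mathfrak w}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
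\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\title{The Bielawski Metric and Induced Nilpotent Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact range in which the Bielawski metric is positive definite, on every stratum of the Nahm implosion of Dancer, Kirwan and R\"oser. We then construct and classify the positive definite hyperk\"ahler manifolds with the same torus reductions as a given stratum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The implosion of Guillemin, Jeffrey and Sjamaar \cite{GJS} trades a Hamiltonian action of a compact Lie group $K$ for an action of its maximal torus $T_K$, without changing the reduced spaces. It is governed by one universal space, whose torus reductions are the coadjoint orbits. The hyperk\"ahler counterpart of this space should produce the complex coadjoint orbits, with the metrics obtained from Nahm's equations in \cite{Kr1,Kr2,Biq,Kov}. For $K=SU(n)$ a hyperk\"ahler implosion was built from quivers in \cite{DKS}.

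Dancer, Kirwan and R\"oser \cite{DKR} proposed a candidate for general $K$. Its strata $\cQ_{C,\sigma}$ are moduli spaces of solutions of Nahm's equations which behave like $\tau+\sigma/2t$ at infinity. Here $\sigma$ is a fixed $\su(2)$-triple, and $\tau$ ranges over commuting triples with centraliser $C$. Their main result \cite[Theorem 4.11, Proposition 5.1]{DKR} identifies the torus reduction of $\cQ_{C,\sigma}$ at level $\tau$ with the orbit defined by $\tau$ and $\sigma$. The stratum itself is a formal hyperk\"ahler quotient for an indefinite pairing, due to Bielawski, which depends on a real parameter $b$. Whether the quotient metric is positive definite was left open.

The closest results concern the top stratum $C=T_K$. Bielawski \cite[\S4]{Bi98} introduced this space and noted that its metric may degenerate. For $U(n)$ he showed that imposing a principal pole at $t=0$ gives the Gibbons--Manton metric. Recently Crooks and Mayrand \cite{CM} constructed the universal hyperk\"ahler implosion for every semisimple $K$ by twistor methods. A key step \cite[\S6.6]{CM} is a sharp bound for a Dirichlet scattering operator of solutions with regular limit. That bound is the case $C=T_K$ of part (1) of Theorem \ref{main} below.

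We answer the positivity question for every pair $(C,\sigma)$ and every level $\tau$. The Bielawski metric is positive definite at all points of $\cQ_{C,\sigma}$ over $\tau$ if and only if
\[
b\ \geq\ \Phi(\tau)=\sum_{\wf}\frac{\gamma_{\wf}\otimes\gamma_{\wf}}{2\,|\la\gamma_{\wf},\tau\ra|}
\]
as quadratic forms on the centre of $\cf=\mathrm{Lie}(C)$. The sum is over the root hyperplanes $\wf$ in this centre. The vectors $\gamma_{\wf}$, defined in \S2, come from the nilpotent orbits obtained from $\sigma$ by Lusztig--Spaltenstein induction. On the top stratum they are the coroots. On the lower strata the threshold depends on $\sigma$, so it cannot be read off by specialising $\tau$ in the bound of \cite{CM}. It follows that no stratum with $C\neq K$ is Riemannian, for any $b$.

In \S3 we express the signature through a scattering length, and in \S4 we describe the smooth structure of the stratum and state the sharp bound (Theorem \ref{main}). The proof does not use \cite{CM}. A maximum principle in \S5 shows that the scattering length is largest at a solution with a pole and no square-integrable deformations. In \S6 we show that this solution is unique and compute its scattering length.

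In \S7 we use the bound to repair the construction. Twisting $\cQ_{C,\sigma}$ by the abelian monopole with potential $\Phi$ gives a positive definite hyperk\"ahler manifold with the same reductions at all levels. Theorem \ref{lifts} lists all manifolds with this property, and this twist is the minimal one. For $C=T_K$ we deduce a uniqueness statement for the metric of a universal implosion over its regular levels. We work throughout with triples whose centraliser is exactly $C$, and do not identify the metric completions. Finally \S8 makes the answer explicit for $SU(n)$.

{\bf Notation}. The indices $(ijk)$ are a cyclic permutation of $(123)$, and $c$ is a positive constant that may change from line to line. For symmetric endomorphisms, $S<S'$ means that $S'-S$ is positive definite.

\section{Nahm Data and Induced Orbits}

\subsection{The Strata}
Let $K$ be compact, connected and simply connected, with an invariant inner product on $\kf$, and let $G=K_\C$. On $\gf$ we have the associated Hermitian product $(\,,)$ and the antilinear map $x\mapsto x^*$ which is $-1$ on $\kf$. Fix the centraliser $C\neq K$ of a triple in $\tf=\mathrm{Lie}(T_K)$. Fix also an $\su(2)$-triple $\sigma$ in $\cf$, so that $[\sigma_j,\sigma_k]=-2\sigma_i$.

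Let $\zf$ be the centre of $\cf$, and define the lattice $\Lambda$ by $A:=C/[C,C]=\zf/2\pi\Lambda$. A \emph{wall} is a hyperplane $\wf\subset\zf$ cut out by a root. The triples in $\zf$ with centraliser $C$ form the open set
\[
U=\zf^3\setminus\textstyle\bigcup_{\wf}\wf^3 .
\]
We write $\xi^D$, $\xi^H$ and $\xi^{\zf}$ for the components of $\xi$ in $\cf$, $\cf^\perp$ and $\zf$, or in their complexifications.

The stratum $\cQ=\cQ_{C,\sigma}$ of \cite[\S3]{DKR} is a moduli space of solutions of
\[
\dot T_i+[T_0,T_i]=[T_j,T_k]
\]
on $[0,\infty)$. They differ from a model solution $(0,\tau+\sigma/2(t+1))$, with $\tau\in U$, by a term whose $D$-part is $O(t^{-1-\zeta})$ and whose $H$-part decays exponentially, with the corresponding bounds on the derivative. Here $0<\zeta<1/2$ is small. The gauge transformations satisfy $u(0)=1$ and $u(\infty)\in[C,C]\cap C(\sigma)$. Relaxing these two conditions gives an action of $K\times A$ with moment maps $-T_i(0)$ and $\tau_i$. We put $\cM=\cQ/A$ and denote its fibre over $\tau$ by $\cM_\tau$.

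Bielawski's pairing and the complex structures are
\begin{gather*}
\la X,X'\ra_b=b\la X(\infty),X'(\infty)\ra+\int_0^\infty\big(\la X,X'\ra-\la X(\infty),X'(\infty)\ra\big)\,dt,\\
I_1X=(X_1,-X_0,-X_3,X_2),\qquad I_2X=(X_2,X_3,-X_0,-X_1),\qquad I_3=I_1I_2 .
\end{gather*}
We also put $I_0=1$.

Each $K$-orbit in $\cQ$ has a representative with $T_0=0$. Unless we say otherwise, a \emph{solution} will have $T_0=0$ and a limit $\tau\in U$, but need only be defined on the open half-line $(0,\infty)$. The functions $\alpha=-iT_1$ and $\beta=T_2+iT_3$ satisfy $\dot\beta=[\beta,\alpha]$. Put
\[
L=C_\C,\qquad \tau_\C=\tau_2+i\tau_3,\qquad Y=\tfrac12(\sigma_2+i\sigma_3),\qquad d=\dim\lf^Y,
\]
where $\lf^Y$ is the centraliser of $Y$ in $\lf$. The triple $\tau$ is \emph{Biquard-regular} if $\tau_\C$ has centraliser $L$. We use the following results of Biquard \cite{Biq}, which are recalled in \cite[\S\S3, 5, 7]{DKR}.

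\begin{enumerate}
\item[(B1)] Every solution has the form $\tau+\sigma'/2t+O(t^{-1-\zeta})$ at infinity, where $\sigma'$ is an $\su(2)$-triple in $\cf$. We call the $C$-conjugacy class of $\sigma'$ its \emph{type}.
\item[(B2)] With the $L^2$ metric, $\cM_\tau$ is a hyperk\"ahler manifold. If $\tau$ is Biquard-regular, then $\beta(0)$ maps $(\cM_\tau,I_1)$ biholomorphically onto the $G$-orbit $\cO$ of $\tau_\C+Y$.
\item[(B3)] \cite[Proposition 4.1]{Biq} If $\sigma'=\sigma$, there is a complex gauge transformation $g:[1,\infty)\to G$ with $g(\infty)=1$ which takes $(\alpha,\beta)$ to
\[
\big(-i\tau_1-i\sigma_1/2t,\ \ \tau_\C+Y/t+n(t)\big).
\]
Here $n(t)$ lies in the sum of the positive eigenspaces of $\ad(-i\tau_1)$, and $n=0$ if $\tau$ is Biquard-regular.
\end{enumerate}
The group $SO(3)$ rotates solutions and preserves their type. Any $\tau\in U$ can be rotated to a Biquard-regular triple.

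\subsection{The Vectors $\gamma_{\wf}$}
An $\su(2)$-triple $\rho$ gives an $\mathfrak{sl}_2$-triple $(e,h,e^*)$ with $e=\frac12(\rho_2+i\rho_3)$ and neutral element $h=-i\rho_1$. This identifies conjugacy classes of $\su(2)$-triples with nilpotent orbits. We refer to \cite{CMc} for standard facts on $\mathfrak{sl}_2$-triples.

A chamber of $\zf$ determines a parabolic subgroup $P$ with $\pf=\lf\oplus\uf$, where $\uf$ is the sum of the positive eigenspaces of $\ad(-iz)$ for $z$ in the chamber. Let $\cO_L$ be the $L$-orbit of $Y$. By Lusztig and Spaltenstein \cite[Theorem 1.3]{LS}, the elements $e\in\cO_L+\uf$ with $\dim\gf^e=d$ form a single dense $P$-orbit $\Omega_P$, and they satisfy $\gf^e\subset\pf$. Their $G$-orbit is the orbit \emph{induced} from $\cO_L$.

\begin{lemma}\label{gammaP}
Let $h$ be a neutral element for $e\in\Omega_P$. Then $\gamma_P=ih^{\zf}$ does not depend on $e$ or $h$. It lies in $\Lambda$, and $\la\gamma_P,z\ra>0$ for $z$ in the chamber of $P$.
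\end{lemma}

\begin{proof}
Since $\Omega_P$ is invariant under scaling, some $h'\in\pf$ has $[h',e]=2e$. Hence $h\in h'+\gf^e\subset\pf$. On $\pf$ the map $x\mapsto x^{\zf}$ is $P$-invariant and kills nilpotent elements. Two neutral elements for $e$ differ by a nilpotent element, so $\gamma_P$ is well defined.

As $G=KP$, we may choose $(e,h)$ to come from an $\su(2)$-triple $\rho$. Then $h\in\pf\cap\pf^*=\lf$. So $\rho_1\in\cf$, and $\gamma_P=\rho_1^{\zf}$ lies in $\Lambda$ because $\exp(2\pi\rho_1)=1$. Finally
\[
\la z,\rho_1\ra=(-iz,[e,e^*])=([-iz,e],e),
\]
which is positive unless $e\in\lf$. In that case the nilpotent operator $\ad e$ would have a kernel in $\uf^*$, contrary to $\gf^e\subset\pf$.
\end{proof}

Let $L_{\wf}\supset L$ be the centraliser in $G$ of a wall $\wf$. The same construction inside $L_{\wf}$ attaches to each side of $\wf$ a vector $\gamma_{\wf}\in\Lambda$. It is orthogonal to $\wf$ and points into that side.

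\begin{lemma}\label{wall}
The vectors attached to the two sides of $\wf$ are opposite. If the chambers of $P$ and $P'$ are adjacent along $\wf$, and $\gamma_{\wf}$ belongs to the side of $P$, then $\gamma_P-\gamma_{P'}=2\gamma_{\wf}$.
\end{lemma}

\begin{proof}
Write $\uf=\uf_1\oplus\mathfrak v$ and $\uf'=\uf_1^*\oplus\mathfrak v$, where $\uf_1\subset\lf_{\wf}$ and $\mathfrak v$ is $L_{\wf}$-invariant. Choose an $\mathfrak{sl}_2$-triple $(e_1,h_1,e_1^*)$ with $e_1$ in the dense orbit of $\cO_L+\uf_1$, so that $h_1\in\lf$. A Weyl element $r$ of this $SL_2$ sends $e_1$ to $e_1^*$ and $h_1$ to $-h_1$. Since $\cO_L^*=\cO_L$, we have $e_1^*\in\cO_L+\uf_1^*$. This proves the first claim.

The orbit $\Omega_P$ projects onto the dense orbit of $\cO_L+\uf_1$, so it contains some $e\in e_1+\mathfrak v$. Then $\Ad(r)e\in\Omega_{P'}$. A neutral element $h$ for $e$ has $\lf_{\wf}$-component $h_1+w$ with $[w,e_1]=0$. Write $w=w_0+w_+$, where $w_0$ commutes with the triple and $w_+$ has positive $h_1$-weights. The $\lf_{\wf}$-component of $\Ad(r)h$ is $-h_1+w_0+\Ad(r)w_+$. Vectors of non-zero weight are orthogonal to $\zf$, so $(h-\Ad(r)h)^{\zf}=2h_1^{\zf}$.
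\end{proof}

For $\tau\in U$ we can now define
\begin{equation}\label{Phi}
\Phi_{\wf}(\tau)=\frac{\gamma_{\wf}\otimes\gamma_{\wf}}{2\,|\la\gamma_{\wf},\tau\ra|},\qquad\Phi=\sum_{\wf}\Phi_{\wf}.
\end{equation}
Here $\la\gamma,\tau\ra\in\R^3$, and $\gamma\otimes\gamma$ is the endomorphism $\delta\mapsto\la\gamma,\delta\ra\gamma$ of $\zf$. The intersection of all the walls is zero, so $\Phi>0$.

\section{The Scattering Length of a Solution}

\subsection{Uniform Estimates}
For a solution $T$ put $v(t)=\sum_i(|T_i(t)|^2-|\tau_i|^2)$ and $R(t)=-\sum_i(\ad T_i(t))^2\geq0$. Choose $\eta_0>0$, locally uniformly in $\tau$, with $R(\infty)\geq4\eta_0^2$ on $\cf^\perp$.

\begin{lemma}\label{est}
Every solution satisfies
\[
0\leq v\leq ct^{-2},\qquad|T-\tau|\leq ct^{-1},\qquad|T^H|\leq ce^{-\eta_0t}\quad(\text{the last for }t\geq1),
\]
where $c$ depends only on $\tau$, locally uniformly. As $t\to0$, the triple $2tT(t)$ tends to an $\su(2)$-triple $\rho$, which we call the residue.
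\end{lemma}

\begin{proof}
The three functions $|T_i|^2$ have the same derivative $2\la T_1,[T_2,T_3]\ra$. So each summand of $v$ equals $v/3$, and $\ddot v=6|\dot T|^2$. As $v\to0$, it is non-negative and non-increasing.

We next use a form of Henrici's inequality for non-normal matrices. Conjugate $\beta(t)$ by $K$ into a Borel subalgebra, as $\lambda+n$ with $\lambda\in\tf_\C$ and $n$ in the nilradical. The invariant polynomials of $\beta$ are constant, so $|\lambda|=|\tau_\C|$ and $|n|^2=2v/3$. If all positive roots are at least $1$ on $x\in i\tf$, then
\[
|n|^2\leq([x,\beta],\beta)=(x,[\beta,\beta^*])\leq2|x|\,|\dot T_1|.
\]
Thus $v^2\leq c\ddot v$. Multiplying by $-\dot v$ and integrating over $[t,\infty)$ gives $v^3\leq c\dot v^2$, and hence $v\leq ct^{-2}$. By convexity $6\int_t^\infty|\dot T|^2=-\dot v(t)\leq ct^{-3}$. The Cauchy--Schwarz inequality on dyadic intervals now gives $\int_t^\infty|\dot T|\leq c/t$.

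Let $F=\dot T$. The equations give $|F|\leq c/t$ and $|F^D|\leq ct^{-2}$ for $t\geq1$, and
\begin{equation}\label{second}
\ddot T_i=RT_i,\qquad\ddot F_i=RF_i+4[F_j,F_k].
\end{equation}
Put $y(t)=\int_t^\infty|F^H|$, so that $|T^H|\leq y\leq c/t$. Taking $H$-parts in \eqref{second} we obtain, in the sense of distributions,
\[
|F^H|''\geq(4\eta_0^2-c/t)|F^H|-ct^{-2}y .
\]
Integration over $[t,\infty)$ gives $\ddot y\geq\eta_0^2y$ beyond a uniform time. The third estimate follows by the maximum principle.

As a function of $\log t$, the triple $\Xi=2tT$ is a gradient line of $\frac12|\Xi|^2+\frac12\la\Xi_1,[\Xi_2,\Xi_3]\ra$. It is bounded as $t\to0$, so it converges to a critical point by \L ojasiewicz's theorem. The critical points are the $\su(2)$-triples.
\end{proof}

In particular, any sequence of solutions with limit $\tau$ has a subsequence converging locally smoothly on $(0,\infty)$ to a solution with limit $\tau$. The type may change in this process.

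\subsection{The Linearised Equations}
Define
\[
d_T\xi=(\dot\xi,[T_1,\xi],[T_2,\xi],[T_3,\xi]),\qquad\Delta_T=d_T^*d_T=-\tfrac{d^2}{dt^2}+R,\qquad\cL_TX=(-d_T^*I_aX)_{a=0}^3 .
\]
The fundamental vector field of $\xi$ is $-d_T\xi$. The components of $\cL_TX=0$ are the Coulomb condition and the linearised Nahm equations. We have $\cL_T=\frac d{dt}-N$, where $N=\sum_iJ_i\otimes\ad T_i$ is symmetric and the $J_i$ are anticommuting orthogonal complex structures on $\R^4$. Nahm's equations say that $d_T^*I_id_T=0$. Hence $\cL_T\cL_T^*=\Delta_T$ on each component, that is, $N^2-\dot N=R$.

If $\Delta_T\xi=\psi$, then $|\xi|''\geq-|\psi|$. In particular $|\xi|$ is convex when $\xi$ is \emph{harmonic}, meaning $\Delta_T\xi=0$. Comparing Dirichlet problems on compact intervals with the scalar problem and passing to a limit, we obtain a Green's function $\Gamma$ for $\Delta_T$ with
\[
\|\Gamma(t,s)\|\leq\min(t,s).
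\]
By convexity this bound determines $\Gamma$. So $\Gamma$ is continuous under locally uniform convergence of $R$.

Fix $0<\eta<\eta_0$. Let $E$ be the Banach space of $C^1$ maps $X:(0,\infty)\to\kf^4$ with
\begin{align*}
&|X|+t|\dot X|=O(t^{-1/4})&&(t\leq1),\\
&|X^D|+t|\dot X^D|=O(t^{-1-\zeta}),\quad|X^H|+|\dot X^H|=O(e^{-\eta t})&&(t\geq1).
\end{align*}
Let $E'$ be the space of continuous $\kf$-valued functions obeying the bounds imposed on $\dot X$. Let $\hat E=\zf^4\oplus E$, where $\zf^4$ consists of constants. Then $\cL_T:\hat E\to(E')^4$ is bounded. We denote its kernels in $E$ and $\hat E$ by $\cH_T$ and $\hat\cH_T$. Both are preserved by the $I_a$.

\begin{lemma}\label{decay}
\begin{enumerate}
\item Let $\cL_TX\in(E')^4$. Suppose that $X=O(1/t)$ at $0$, and that $X^D=O(1/t)$ and $X^H=O(1)$ at infinity. Then $X\in E$.
\item If $\xi$ is bounded and $\Delta_T\xi\in E'$, then $d_T\xi\in E$.
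\end{enumerate}
\end{lemma}

\begin{proof}
(1) For the Nahm data $\rho/2t$ we have $N=N_\rho/t$, and $N_\rho^2+N_\rho=j(j+1)$ on the summands of spin $j$. Also $N_\rho=0$ for $j=0$. So $N_\rho$ has no eigenvalue in $(-3/2,0)$.

Near $0$ our operator $N$ is $N_\rho/t+o(1/t)$. Near infinity its $D$-block is $N_{\sigma'}/t+o(1/t)$, its $H$-block is $N(\infty)+o(1)$, and the other blocks are $O(e^{-\eta_0t})$. The eigenvalues of $N(\infty)$ on the $H$-part have modulus at least $2\eta_0$.

On an end $(0,t_0]$ or $[t_0,\infty)$, move the error terms to the right-hand side and apply variation of constants on each eigenspace of the leading term. If the homogeneous solution violates the assumed bound on $X$, integrate from $0$ or $\infty$ respectively. Otherwise integrate from $t_0$; the homogeneous solution then obeys the bounds of $E$. The integral operators take $O(t^{-1-a})$ to $O(t^{-a})$ for $0<a<3/2$. On the $H$-part at infinity they preserve $O(e^{-at})$ for $0\leq a\leq\eta$. Their norms are bounded independently of $t_0$.

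So, for $t_0$ near enough to the end, $X$ is a fixed point of a map which is a contraction both for the assumed weights and for the weights of $E$. The two fixed points agree. The bounds on $\dot X$ follow from the equation.

(2) From $\ddot\xi=R\xi-\Delta_T\xi$ we get $\ddot\xi=O(t^{-2})$ at $0$, and $\ddot\xi^D=O(t^{-2})$, $\ddot\xi^H=O(1)$ at infinity. Interpolating between $\xi$ and $\ddot\xi$ shows that (1) applies to $d_T\xi$.
\end{proof}

When $T$ has type $\sigma$ and is smooth at $0$, part (1) shows that $\cH_T$ is the tangent space of $\cM_\tau$. It also shows that $\hat\cH_T$ is the formal tangent space of the stratum in \cite[\S4.2]{DKR}, on which the Bielawski metric is defined as the restriction of $\la\,,\ra_b$.

For $\psi\in E'$ we have $|\Gamma\psi|\leq c\min(t^{3/4},1)$. By part (2) and the closed graph theorem, $\cL_T^*\Gamma:(E')^4\to E$ is a bounded right inverse of $\cL_T$. If $\xi=t\delta+\Gamma\psi$ with $\delta\in\zf$, then $d_T\xi\in\hat E$, and the limit $\ell(\xi)=\lim_{t\to\infty}(\xi-t\delta)^{\zf}$ exists. Integration by parts gives
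\begin{equation}\label{green}
\la d_T\xi,Z\ra_b=\la b\delta+\ell(\xi),Z_0(\infty)\ra\qquad\text{for }Z\in\hat E\text{ with }d_T^*Z=0 .
\end{equation}
In particular the image of $\cL_T^*\Gamma$ is orthogonal to $\cH_T$.

\subsection{The Signature}
For $\delta\in\zf$ the function $\xi_\delta=t\delta-\Gamma(tR\delta)$ is harmonic and vanishes at $0$. The \emph{scattering length} of $T$ is the endomorphism $S_T$ of $\zf$ given by
\[
\xi_\delta^{\zf}=t\delta-S_T\delta+o(1)\qquad(t\to\infty).
\]
For $C=T_K$ compare \cite[\S6.2]{CM}. Put $X_\delta=d_T\xi_\delta\in\hat\cH_T$.

\begin{proposition}\label{sign}
The endomorphism $S_T$ is symmetric and non-negative. There is an orthogonal decomposition
\[
\hat\cH_T=\cH_T\oplus\bigoplus_{a=0}^3\{I_aX_\delta:\delta\in\zf\},\qquad\la I_aX_\delta,I_aX_{\delta'}\ra_b=\la(b-S_T)\delta,\delta'\ra .
\]
So the index and nullity of the Bielawski metric are four times those of $b-S_T$. Moreover $S_T$ is continuous under local convergence of solutions with the same limit.
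\end{proposition}

\begin{proof}
By \eqref{green}, $\la X_\delta,Z\ra_b=\la(b-S_T)\delta,Z_0(\infty)\ra$ for all $Z\in\hat\cH_T$. Since $X_\delta(\infty)=(\delta,0,0,0)$, this gives the decomposition and the symmetry. Convexity gives $|\xi_\delta|\leq t|\delta|$, so $S_T\geq0$. Integrating $t\la\ddot\xi_\delta,\delta'\ra$ by parts, we find
\[
\la S_T\delta,\delta'\ra=\int_0^\infty t\,\la\xi_\delta,R\delta'\ra\,dt .
\]
By Lemma \ref{est}, $R\delta'$ is uniformly $O(t^{-2})$ at $0$ and $O(e^{-\eta_0t})$ at infinity. Dominated convergence therefore applies, first to $\Gamma(tR\delta)$ and then to this integral.
\end{proof}

We shall also need to know where on the half-line the elements of $\cH_T$ are concentrated. Let $X^1,X^2,\dots$ be an orthonormal basis of $\cH_T$, and put
\[
m(t)=\sum_n|X^n(t)|^2,\qquad\nu(t)=\tr\Gamma(t,t).
\]

\begin{lemma}\label{density}
Let $T$ have type $\sigma$ and residue $\rho$, and let $e=\frac12(\rho_2+i\rho_3)$. Then
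\[
\nu(t)=d\,t+\frac12\int_0^\infty\min(t,s)\,m(s)\,ds,\qquad\dim\cH_T=2(\dim\gf^e-d).
\]
\end{lemma}

\begin{proof}
The orthogonal projection onto $\cH_T$ is $1-\cL_T^*\Gamma\cL_T$. For $t<s$ its integral kernel is $-(\partial_t+N(t))(\partial_s\Gamma+\Gamma N(s))$. Take the trace and let $s\downarrow t$. Since $\tr J_i=0$ and $\tr J_iJ_j=0$ for $i\neq j$, we get $m=-4\tr(\partial_t\partial_s\Gamma+R\Gamma)$. On the other hand $\partial_t^2\Gamma=R\Gamma$ and $\partial_s^2\Gamma=\Gamma R$, so $\ddot\nu=2\tr(\partial_t\partial_s\Gamma+R\Gamma)$. Thus $m=-2\ddot\nu$. As $\nu(0)=0$, it remains to find the slopes of $\nu$ at the two ends.

As $s\to0$, the rescaled solution $sT(st)$ tends to $\rho/2t$. The Green's function of the latter is $t/(2j+1)$ on the diagonal, on a summand of spin $j$. So $\dot\nu(0)$ is the number of irreducible summands of $\gf$, which is $\dim\gf^e$.

If $T$ is smooth at $0$, then $e=0$, and $\int m=2(\dim\gf-d)$ by (B2). Hence $\dot\nu(\infty)=d$. In general, compare $\Gamma$ with the Green's function of $T|_{[1,\infty)}$. Their difference is bounded and harmonic in $t\geq1$, and has norm at most $1$ at $t=1$. So it has norm at most $1$ throughout, and again $\dot\nu(\infty)=d$.
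\end{proof}

\section{The Bielawski Metric on the Stratum $\cQ_{C,\sigma}$}

\subsection{Slices}
Let $T$ be a solution asymptotic to $\tau+\sigma/2t$. Nahm's equations for $T+X$, together with $d_T^*X=0$, read
\[
\cL_TX+q(X)=0,\qquad q_0=0,\quad q_i(X)=[X_0,X_i]-[X_j,X_k].
\]
The quadratic map $q:\hat E\to(E')^4$ is bounded. By the implicit function theorem, the small solutions $X$ with $X_0(\infty)=0$ give a manifold $\Sigma_T$ of Nahm data, with tangent space $\cH_T\oplus\zf^3$ at $T$.

The gauge transformation with $\dot u=uX_0$ and $u(\infty)=1$ takes $T+X$ to a solution of type $\sigma$ with $T_0=0$. For $\delta\in\zf$ the derivative of $\Ad(u)\delta$ is $O(e^{-\eta t})$, so $u$ is within $O(e^{-\eta t})$ of $C$. Hence $\Ad(u)$ preserves $E$, $\hat E$ and $E'$, and the results of \S3 apply at every point of $\Sigma_T$.

If $T$ is smooth at $0$, then so are the members of $\Sigma_T$, and those with a fixed limit form a Coulomb chart of the corresponding $\cM_\tau$. Over the Biquard-regular triples, (B2) shows that $(\tau,\beta(0))$ identifies $\cM$ with a submanifold of $U\times\gf$ which is a product with fibre $G/L^Y$. (It is embedded, since the generalised kernel of $\ad\beta(0)$ has constant dimension, so that the Jordan decomposition of $\beta(0)$ varies continuously.) The slices and their $K$-translates map to this submanifold by local diffeomorphisms.

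Using rotations we conclude that $\cM$ is a smooth fibre bundle over $U$, embedded in $U\times\kf^3$ by $(\tau,T_i(0))$. The stratum $\cQ$ is a smooth principal $A$-bundle over $\cM$, namely the pull-back of $K/[C,C]\to K/C$ by the holonomy of $T_0$ along the half-line.

\subsection{The K\"ahler Forms}
The forms $\omega_i=\la I_i\,\cdot,\cdot\ra_b$ are constant on $T+\hat E$, so they induce closed forms on $\Sigma_T$ and on $\cQ$.

Let $Z\in\hat E$ solve the linearised Nahm equations, with $Z(\infty)=(0,x_1,x_2,x_3)$. Taking $\xi=-\Gamma d_T^*Z$ we can write
\begin{equation}\label{split}
Z=\Pi Z-\sum_iI_iX_{x_i}-d_T\xi,\qquad\Pi Z\in\cH_T.
\end{equation}
Put $\theta(Z)=\ell(\xi)$. On $\cQ$ this is a connection form for the action of $A$.

\begin{proposition}\label{forms}
On $\Sigma_T$ and on $\cQ$ the objects $S$, $\Pi$ and $\theta$ are smooth, and with $V=b-S$ we have
\begin{equation}\label{omega}
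\omega_i=\la I_i\Pi\,\cdot,\Pi\,\cdot\ra_{L^2}+\la\theta\wedge d\tau_i\ra+\la V\,d\tau_j\wedge d\tau_k\ra .
\end{equation}
\end{proposition}

\begin{proof}
The spaces $\cH$ and $\hat\cH$ are kernels of smooth families of surjective operators, so they form smooth bundles. The vector $X_\delta\in\hat\cH$ is determined by its limit and by being orthogonal to $\cH$. Now $\Pi$ is the orthogonal projection onto $\cH$, while
\[
\la S\delta,\delta'\ra=-\la X_\delta,X_{\delta'}\ra_0,\qquad\la\theta(Z),\delta\ra=-\la Z,X_\delta\ra_0 .
\]
This proves smoothness. For a second tangent vector $Z'$, \eqref{green} gives $\omega_i(-d_T\xi,Z')=\la\ell(\xi),x_i'\ra$. Substituting \eqref{split} and using Proposition \ref{sign} gives \eqref{omega}.
\end{proof}

Consider any principal $A$-bundle over $\cM$ with a connection $\theta$, and any symmetric $V$ for which the forms \eqref{omega} are closed. Where $V$ is invertible, the map $(\Pi,V^{-1}\theta,d\tau)$ identifies each tangent space with $\cH\oplus(\zf\otimes\mathbb H)$. The $\omega_i$ are then the fundamental forms of the metric
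\begin{equation}\label{metric}
\|\Pi\,\cdot\|_{L^2}^2+\la V^{-1}\theta,\theta\ra+\sum_i\la V\,d\tau_i,d\tau_i\ra .
\end{equation}
As they are closed, this metric is pseudo-hyperk\"ahler by Hitchin's lemma \cite[Lemma 6.8]{Hit}. The moment map of $A$ is $\tau$, and the reduced metrics are those of the $\cM_\tau$. On $\cQ$, with $V=b-S$, \eqref{metric} is the Bielawski metric.

The next two sections are devoted to the following result.

\begin{theorem}\label{main}
Let $C\neq K$, let $\sigma$ be any $\su(2)$-triple in $\cf$, and let $\tau\in U$.
\begin{enumerate}
\item On $\cM_\tau$ we have $0\leq S<\Phi(\tau)$. The value $0$ is attained, and $\Phi(\tau)$ is a limit of values of $S$.
\item The Bielawski metric is positive definite at all points of $\cQ_{C,\sigma}$ over $\tau$ if and only if $b\geq\Phi(\tau)$.
\item Its largest index at these points is four times the number of eigenvalues of $\Phi(\tau)$ exceeding $b$. It is non-degenerate at all of them if and only if $b<0$ or $b\geq\Phi(\tau)$.
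\end{enumerate}
\end{theorem}

Since $\Phi$ is unbounded near every wall, there is no $b$ for which the metric is positive definite on the whole stratum.

\section{A Maximum Principle on $\cM_\tau$}

Let $\Delta_{\cM}=\operatorname{div}\operatorname{grad}$ be the Laplacian of $\cM_\tau$.

\begin{lemma}\label{subh}
For every $\delta\in\zf$ we have $\Delta_{\cM}\la S\delta,\delta\ra\geq0$.
\end{lemma}

\begin{proof}
The statement is local and $S$ does not depend on $b$, so we may take $b$ large enough that $V>0$. We use the Legendre transform description of K\"ahler quotients \cite{HKLR}. A level set of $\tau_\C$ in $\cQ$ is K\"ahler for $I_1$. Choose holomorphic coordinates $(x,w)$ on it in which $\zf$ acts by imaginary translations of $w$. Choose an invariant local potential $\kappa(x,s)$, where $s=\operatorname{Re}w$, with $\partial_s\kappa=\tau_1$. Then $\partial_s^2\kappa$ is the Gram matrix $V^{-1}$ of the Killing fields. The quotient at level $\tau_1$ has holomorphic coordinates $x$ and potential
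\[
\mathcal K(x,\tau_1)=\min_s\big(\kappa(x,s)-\la s,\tau_1\ra\big),\qquad\text{so that}\quad\partial_{\tau_1}^2\mathcal K=-V=S-b .
\]
These quotients are hyperk\"ahler, and their holomorphic symplectic form in the coordinates $x$ does not depend on $\tau_1$. So neither does the determinant of the matrix $g=(\mathcal K_{x\bar x})$. Differentiating $\log\det g$ twice in $\tau_1$, in the direction $\delta$, gives
\[
\tr(g^{-1}g'')=\tr\big((g^{-1}g')^2\big)\geq0 .
\]
The left-hand side is a positive multiple of $\Delta_{\cM}\la S\delta,\delta\ra$.
\end{proof}

For a bounded continuous function $\chi\geq0$, define $f_\chi=\int_0^\infty\chi v\,dt$ on $\cM_\tau$.

\begin{lemma}\label{lap}
We have $\Delta_{\cM}f_\chi=\frac32\int_0^\infty\chi m\,dt$.
\end{lemma}

\begin{proof}
The part of $\Sigma_T$ over $\tau$ is parametrised by small $X\in\cH_T$, as $T+X-\cL_T^*\Gamma q(X)+O(|X|^3)$. The quadratic term is orthogonal to $\cH_T$, so the $L^2$ metric of this slice is Euclidean up to $O(|X|^2)$. Applying $\Pi$ removes an orthogonal component of size $O(|X|)$, so the same holds for the metric of $\cM_\tau$. Hence $\Delta_{\cM}$ at $T$ is the Euclidean Laplacian in $X$.

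Choose an orthonormal basis $X^n$ made of quadruples $X,I_1X,I_2X,I_3X$. We have $q_i(I_aX)=q_i(X)$ for $a=0,i$, and $q_i(I_aX)=-q_i(X)$ otherwise. So $\sum_nq(X^n)=0$, and the quadratic term does not contribute. What remains is $2\sum_n\int\chi\sum_{i=1}^3|X_i^n|^2$. Each of the four components carries a quarter of $m$.
\end{proof}

\begin{definition}
A solution $T$ is \emph{rigid} if $\cH_T=0$. Equivalently, its function $\nu$ is linear.
\end{definition}

Rotations leave $R$ unchanged, so they preserve rigidity and the scattering length.

\begin{proposition}\label{max}
For every $\tau\in U$ and $\delta\in\zf$ there is a sequence in $\cM_\tau$ which converges locally to a rigid solution $T$ of type $\sigma$ with
\[
\la S_T\delta,\delta\ra=\sup_{\cM_\tau}\la S\delta,\delta\ra .
\]
\end{proposition}

\begin{proof}
We use a barrier, as in the Omori--Yau maximum principle. We may assume that $\tau$ is Biquard-regular, so that $\cM_\tau\cong\cO$. The supremum is finite, by Lemma \ref{est} and Proposition \ref{sign}.

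Choose polynomials $\varphi_n$ whose common zero set in $\overline\cO$ is $\overline\cO\setminus\cO$, and put
\[
\Psi=f_1-\log\textstyle\sum_n|\varphi_n(\beta(0))|^2 .
\]
Since $|\dot T|\leq c|T|^2$, we have $|T(t)|\geq|T(0)|/2$ for a time of order $1/|T(0)|$. This gives $|T(0)|\leq c(1+f_1)$. Hence $\Psi$ is bounded below and has compact sublevel sets. The logarithm is plurisubharmonic, so $\Delta_{\cM}\Psi\leq\frac32\dim\cM_\tau$ by Lemma \ref{lap}.

Take $\chi=\min(t^2,1)$. Then $f_\chi$ is bounded, by Lemma \ref{est}. For $\epsilon>0$ the function
\[
\la S\delta,\delta\ra+\epsilon f_\chi-\epsilon^2\Psi
\]
has a maximum at some solution $T^\epsilon$, and $\la S_{T^\epsilon}\delta,\delta\ra$ tends to the supremum as $\epsilon\to0$. The Laplacian is non-positive at $T^\epsilon$, so Lemmas \ref{subh} and \ref{lap} give $\int\chi m_\epsilon\leq\epsilon\dim\cM_\tau$. Also $\int m_\epsilon=\dim\cM_\tau$. By Lemma \ref{density} and the Cauchy--Schwarz inequality, $\nu_\epsilon(t)\to d\,t$ for each $t$.

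A subsequence converges to a solution $T$ with $\nu(t)=d\,t$. This solution is rigid and attains the supremum. Let $\sigma'$ be its type and $Y'$ the corresponding nilpotent element. Lemma \ref{density}, applied with $\sigma'$, gives $\dim\lf^{Y'}=d$. By (B2), $\beta(1)$ is conjugate to $\tau_\C+Y'$, so its orbit has the dimension of $\cO$. It also lies in $\overline\cO$, and hence in $\cO$. Thus $Y'\in\cO_L$, and $T$ has type $\sigma$.
\end{proof}

\section{Rigid Solutions}

\subsection{Uniqueness}
A \emph{sheet} is an irreducible component of a level set of $x\mapsto\dim\gf^x$. Each sheet $\mathcal X$ contains exactly one nilpotent orbit \cite[5.8]{BK}. Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple with $e\in\mathcal X$, and let $G^{e,h,f}$ be its centraliser. Katsylo \cite{Kat} proved that the identity component of $G^{e,h,f}$ acts trivially on $\mathcal X\cap(e+\gf^f)$, and that $G$-conjugate points of this intersection are conjugate under $G^{e,h,f}$. We combine this with the convexity argument of Donaldson \cite{Don}.

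\begin{proposition}\label{unique}
Two rigid solutions $T,T'$ of type $\sigma$ with the same limit are conjugate under $C$.
\end{proposition}

\begin{proof}
We may assume that $\tau$ is Biquard-regular and that both solutions are asymptotic to $\tau+\sigma/2t$. Let $\mathcal X$ be a sheet containing the irreducible set $\C^*\cO$. As $s\to0$, the elements $s\beta(s)$ and $s\beta'(s)$ of $s\cO$ tend to the nilpotent elements $e$ and $e'$ of the two residues. By Lemma \ref{density} these have centralisers of dimension $d$, so they lie in $\mathcal X$. Hence the residues are conjugate by some $k\in K$.

The slice $e+\gf^{e^*}$ is transverse to the orbit of $e$. So $s\beta(s)$ and $\Ad(k^{-1})s\beta'(s)$ can be moved into it by elements of $G$ which tend to $1$. By Katsylo's theorem the resulting points are conjugate under $G^{e,h,e^*}$. They are even conjugate under its intersection with $K$, which meets every component. We obtain $g_s\in G$ with
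\[
\Ad(g_s)\beta(s)=\beta'(s),\qquad\operatorname{dist}(g_s,K)\to0 .
\]

Embed $K$ in some $SU(n)$, and define operators on matrices by $\mathsf T_ig=T_i'g-gT_i$. They are skew-adjoint and satisfy Nahm's equations. Let $g(t)\in G$ solve $\dot g=i\mathsf T_1g$ with $g(s)=g_s$. This complex gauge transformation takes $(\alpha,\beta)$ to $(\alpha',\beta')$, so $(\mathsf T_2+i\mathsf T_3)g=0$. It follows that
\[
\ddot g=i[\mathsf T_2,\mathsf T_3]g-\mathsf T_1^2g=-\textstyle\sum_i\mathsf T_i^2g,
\]
and so the Hilbert--Schmidt norm $|g|$ is convex.

By (B3), up to bounded factors $g$ is an automorphism $p(t)$ of the normal form. Thus $p$ commutes with $\tau_\C$ and $Y$, and $p(t)=t^{-H/2}p(1)t^{H/2}$ with $H=-i\sigma_1$. This is bounded for $t\geq1$, because the centraliser of $Y$ lies in the parabolic subgroup defined by its neutral element $H$. Hence $|g(t)|\leq|g_s|$ for all $t\geq s$.

Let $s\to0$ along a subsequence. We get a complex gauge transformation $g$ from $(\alpha,\beta)$ to $(\alpha',\beta')$ with $|g|^2\leq n$ on $(0,\infty)$. Since $\det g=1$, it is unitary. Then $\dot gg^{-1}=i(T_1'-\Ad(g)T_1)$ is both Hermitian and skew-Hermitian, so it vanishes. Thus $T'=\Ad(g)T$ for a constant $g\in K$, which must fix $\tau$.
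\end{proof}

By Propositions \ref{max} and \ref{unique}, the rigid solutions of type $\sigma$ with limit $\tau$ have a common scattering length $S^{\rm rig}(\tau)$, defined for all $\tau\in U$.

\subsection{Collinear Triples}

\begin{lemma}\label{collinear}
If $z\in\zf$ lies in the chamber of $P$, then $S^{\rm rig}(z,0,0)\,z=\gamma_P/2$.
\end{lemma}

\begin{proof}
Let $T$ be rigid and asymptotic to $(z,0,0)+\sigma/2t$, with residue $\rho$. By Proposition \ref{unique}, its rotations about the first axis lie in its $C$-orbit. Differentiating, we find $\kappa\in\cf$ with
\[
[\kappa,T_1]=0,\qquad[\kappa,T_2]=-T_3,\qquad[\kappa,T_3]=T_2 .
\]
Then $R\kappa=-2\dot T_1$, so $tT_1-\kappa$ is harmonic by \eqref{second}. Its difference from $\xi_z$ is bounded. By Lemma \ref{decay}, $d_T$ of this difference lies in $\cH_T=0$. So the difference is a constant commuting with $T$, and we absorb it into $\kappa$. Now $\xi_z=tT_1-\kappa$. Letting $t\to0$ gives $\kappa=\rho_1/2$. Letting $t\to\infty$ and using (B1) gives $S_Tz=\rho_1^{\zf}/2$.

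Put $h=-i\rho_1$, so that $[h,\alpha]=0$ and $[h,\beta]=2\beta$. The orbit of $e=\lim_{t\to0}t\beta(t)$ under the centraliser of $h$ is open in the $2$-eigenspace of $\ad h$, and is invariant under scaling. So it contains $\beta(t)$ for small $t$, and then for all $t$ because $\dot\beta=[\beta,\alpha]$. Thus $h$ is a neutral element for $\beta(t)$, and $\dim\gf^{\beta(t)}=\dim\gf^e=d$. With $g$ as in (B3) we get $\Ad(g(t))\beta(t)\in\Omega_P$. Hence $\gamma_P=i(\Ad(g(t))h)^{\zf}$, which tends to $\rho_1^{\zf}$ as $t\to\infty$.
\end{proof}

\subsection{The Monopole Equation}
Let $W$ be a function with values in the symmetric endomorphisms of $\zf$, and let $\Theta$ be a closed $\zf$-valued $2$-form. Consider the equations of Pedersen and Poon \cite{PP},
\begin{equation}\label{mono}
\la\Theta\wedge d\tau_i\ra+d\la W\,d\tau_j\wedge d\tau_k\ra=0 .
\end{equation}
The use of B\^ocher's theorem in the next lemma follows Bielawski \cite{Bi99}.

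\begin{lemma}\label{bocher}
Let $W\geq0$ be smooth on $U$, and suppose that \eqref{mono} can be solved locally for a closed $\Theta$. Then $\Theta$ is determined by $W$, and $W=B+\sum_{\wf}n_{\wf}\Phi_{\wf}$ for a constant endomorphism $B\geq0$ and constants $n_{\wf}\geq0$.
\end{lemma}

\begin{proof}
Write $\partial_{i,\delta}$ for the constant vector field which moves $\tau_i$ in the direction $\delta$. Any two such fields are killed by some $d\tau_i$, and the $i$th equation then determines $\Theta$ on them.

Evaluating \eqref{mono} on $(\partial_{j,\delta},\partial_{j,\delta'},\partial_{k,\delta''})$ shows that $\partial_{j,\delta}\la W\delta',\delta''\ra$ is totally symmetric in $\delta,\delta',\delta''$. On a $3$-plane $\tau+\delta\otimes\R^3$ the equations give $\la\Theta,\delta\ra=-{*d}\la W\delta,\delta\ra$, so $\la W\delta,\delta\ra$ is harmonic there. By symmetry and polarisation,
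\begin{equation}\label{poly}
\textstyle\sum_i\partial_{i,\delta}\partial_{i,\delta'}W=0\qquad\text{for all }\delta,\delta'\in\zf .
\end{equation}

Fix $\delta$ on no wall. A generic plane $\tau+\delta\otimes\R^3$ meets each $\wf^3$ in one point, and these points are distinct. By the theorems of B\^ocher and Liouville on non-negative harmonic functions, on this plane
\[
W=B+\sum_{\wf}B_{\wf}/|\la\gamma_{\wf},\tau\ra|,\qquad B,B_{\wf}\geq0 .
\]
The coefficients depend smoothly on the plane, and the generic planes form a connected set. Take $\delta'\in\wf$ in \eqref{poly}. The only term that can be unbounded near $\wf^3$ is $\sum_i(\partial_{i,\delta'}B_{\wf})\,\partial_{i,\delta}|\la\gamma_{\wf},\tau\ra|^{-1}$. So $\partial_{i,\delta'}B_{\wf}=0$, and $B_{\wf}$ is constant.

As $B_{\wf}$ is the limit of $|\la\gamma_{\wf},\tau\ra|W$ at a generic point of $\wf^3$, it does not depend on $\delta$. Hence $B$ is constant in all directions. Finally, the symmetry of the first derivatives makes $\gamma_{\wf}\otimes B_{\wf}$ totally symmetric, so $B_{\wf}$ is a multiple of $\gamma_{\wf}\otimes\gamma_{\wf}$.
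\end{proof}

\begin{proposition}\label{rigid}
We have $S^{\rm rig}=\Phi$ on $U$.
\end{proposition}

\begin{proof}
If $T$ is rigid, then $\cL_T:E\to(E')^4$ is an isomorphism. So $\Sigma_T$ projects diffeomorphically onto a neighbourhood of $\tau$ in $U$, and its members are rigid of type $\sigma$. By Proposition \ref{forms}, $S^{\rm rig}$ is smooth. The forms \eqref{omega} on $\Sigma_T$ are closed and have $\Pi=0$, so \eqref{mono} holds with $W=S^{\rm rig}$ and $\Theta=-d\theta$. Hence $S^{\rm rig}=B+\sum n_{\wf}\Phi_{\wf}$. Lemma \ref{collinear} now reads
\[
2Bz+\sum_{\wf}n_{\wf}\operatorname{sign}\la\gamma_{\wf},z\ra\,\gamma_{\wf}=\gamma_P .
\]
Varying $z$ inside a chamber gives $B=0$. Crossing a wall gives $n_{\wf}=1$, by Lemma \ref{wall}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{max} and \ref{rigid}, $S\leq\Phi(\tau)$ on $\cM_\tau$, and $\Phi(\tau)$ is a limit of values of $S$. At the model solution $\xi_\delta=t\delta$, so $S=0$. For $\delta\neq0$ the subharmonic function $\la S\delta,\delta\ra$ is therefore non-constant on the connected manifold $\cM_\tau$. By the strong maximum principle it does not attain its supremum. This proves (1).

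Part (2) and the formula for the index follow from (1) and Proposition \ref{sign}. The metric is non-degenerate if $b<0$ or $b\geq\Phi(\tau)$, since $b-S$ is then definite. For any other $b$, the largest eigenvalue of $S$ takes the value $b$ somewhere, by connectedness.
\end{proof}

\section{Positive Definite Replacements for the Stratum}

We now ask for manifolds which have the reductions of $\cQ_{C,\sigma}$ and are Riemannian.

\begin{definition}
A \emph{lift} of type $(C,\sigma)$ is a positive definite hyperk\"ahler manifold $\cQ'$ with a tri-Hamiltonian action of $K\times A$, with the following properties. The torus $A$ acts freely, its moment map has image $U$, and for every $\tau\in U$ the hyperk\"ahler quotient at level $\tau$ is $K$-equivariantly isomorphic to $\cM_\tau$.
\end{definition}

We construct lifts by twisting; see Swann \cite{Sw} for hyperk\"ahler twists in general. Write $\otimes$ for the product of principal $A$-bundles, under which connections add. The Hopf bundle over $\R^3\setminus0$ has a connection with curvature $-{*d}(1/2|x|)$. Let $n_{\wf}$ be real numbers with $n_{\wf}\gamma_{\wf}\in\Lambda$. Pull the Hopf bundle back by $\tau\mapsto\la\gamma_{\wf},\tau\ra$, and extend its structure group to $A$ by the cocharacter $n_{\wf}\gamma_{\wf}$. The product over all walls is an $A$-bundle $\mathcal P_n$ over $U$ with a connection $\vartheta$. For any constant symmetric $B$, the pair
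\[
\Theta=d\vartheta,\qquad W=B+\textstyle\sum_{\wf}n_{\wf}\Phi_{\wf}
\]
solves \eqref{mono}. Let $\cQ[B,n]$ be the bundle $\cQ\otimes\mathcal P_n$ over $\cM$, with the forms \eqref{omega} given by the connection $\theta+\vartheta$ and by $V=W-S$. These forms are closed, by \eqref{mono} and Proposition \ref{forms} with $b=0$. They remain closed after a further twist by a flat $A$-bundle over $\cM$.

\begin{theorem}\label{lifts}
Suppose that
\[
B\geq0,\qquad n_{\wf}\geq1,\qquad n_{\wf}\gamma_{\wf}\in\Lambda\quad\text{for all walls }\wf .
\]
Then $\cQ[B,n]$ is a lift of type $(C,\sigma)$. In particular this holds for $B=0$ and all $n_{\wf}=1$. Conversely, every lift is isomorphic to the twist of one of these manifolds by a flat $A$-bundle over $\cM$, for a unique pair $(B,n)$. If $\sigma=0$, the flat bundle is trivial.
\end{theorem}

\begin{proof}
Under the stated conditions $V\geq\Phi-S>0$ by Theorem \ref{main}. So \eqref{metric} is a positive definite hyperk\"ahler metric with the required reductions. The values $n_{\wf}=1$ are allowed by Lemma \ref{gammaP}.

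Now let $\cQ'$ be a lift. Since $K$ is semisimple, its moment map is unique. So the two moment maps identify $\cQ'/A$ with $\cM\subset U\times\kf^3$. Split each tangent space of $\cQ'$ into the quaternionic span of the Killing fields of $A$ and its orthogonal complement. This puts the K\"ahler forms in the shape \eqref{omega}, with a connection $\theta'$, a function $V'>0$, and a projection $\Pi'$ of $T\cM$ onto the tangent spaces of the fibres.

We claim that $\Pi'=\Pi$. The vector in $\ker\Pi'$ over $\partial_{1,\delta}$ is the image of $I_1$ applied to a Killing field of $A$. It therefore annihilates $\beta(0)$, which is $I_1$-holomorphic and $A$-invariant. The same is true for $\Pi$, as we see by taking $b$ large. By (B2) the two vectors agree when $\tau$ is Biquard-regular, and hence everywhere. The same argument applies to $\partial_{2,\delta}$ and $\partial_{3,\delta}$.

Let $\Theta$ be the curvature of $\theta'-\theta$ on $\cQ'\otimes\cQ^{-1}$, and let $W=V'+S$. Subtracting the closed forms of $\cQ$ with $b=0$ from those of $\cQ'$, we see that \eqref{mono} holds on $\cM$. Contract it with a vector $Z$ tangent to a fibre:
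\[
\la\iota_Z\Theta\wedge d\tau_i\ra+\la(ZW)\,d\tau_j\wedge d\tau_k\ra=0 .
\]
Working modulo $d\tau_i$ gives $ZW=0$. By Cartan's lemma, the components of $\iota_Z\Theta$ then lie in the span of the components of $d\tau_i$. This holds for each $i$, so $\iota_Z\Theta=0$. The fibres are connected, so $W$ and $\Theta$ descend to $U$.

Lemma \ref{bocher} gives $W=B+\sum n_{\wf}\Phi_{\wf}$ with $B\geq0$, and $W$ determines $(B,n)$. Since $W>S$ on every fibre, the sharpness in Theorem \ref{main} gives $W\geq\Phi$. Approaching a generic point of $\wf^3$, we get $n_{\wf}\geq1$. The model solutions give a section of $\cM\to U$, so $\Theta$ is the curvature of an $A$-bundle over $U$. Its integral over a small sphere linking $\wf^3$ is $\pm2\pi n_{\wf}\gamma_{\wf}$. Hence $n_{\wf}\gamma_{\wf}\in\Lambda$.

The bundle $\cQ'\otimes\cQ[B,n]^{-1}$ is now flat. If $\sigma=0$, then $\cM$ is simply connected, because $U$ and the fibre $G/L$ are.
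\end{proof}

Only the minimal twist can come from a space which is also smooth at level zero.

\begin{corollary}\label{cone}
Let $M$ be a hyperk\"ahler manifold with a tri-Hamiltonian action of $K\times A$, whose part over $U$ is a lift. If $A$ acts locally freely at some point of the zero level, then all $n_{\wf}=1$. If in addition $M$ is a Riemannian cone, $A$ commutes with the dilations and its moment map is homogeneous, then $B=0$.
\end{corollary}

\begin{proof}
We have $B+\sum(n_{\wf}-1)\Phi_{\wf}=W-\Phi<V'$, where $V'$ is the inverse Gram matrix of the Killing fields. Near the given point $V'$ is bounded and the moment map is open. So $W-\Phi$ is bounded near $0$, which forces $n_{\wf}=1$. On a cone, $V'\to0$ along a ray over $U$, so $B=0$.
\end{proof}

For $C=T_K$ the corollary says that, over the regular triples, there is at most one such cone whose reductions are Kronheimer's orbits. This is a uniqueness statement to accompany the constructions of the universal implosion in \cite{DKS,CM}.

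\section{The Case $K=SU(n)$}

Take the inner product $-\tr(xy)$ and $C=S(U(a_1)\times\dots\times U(a_l))$. The triple $\sigma$ is given by a partition $\lambda^p_1\geq\lambda^p_2\geq\cdots$ of each $a_p$. On the $p$th block, $\delta\in\zf$ is a scalar $i\delta_p$ and $\tau$ is $ix_p$, where the points $x_p\in\R^3$ are distinct.

For the wall $\delta_p=\delta_q$, the induced orbit has partition $\lambda^p+\lambda^q$ \cite[\S7.2]{CMc}. A representative is obtained by joining the $r$th Jordan blocks of the two factors, for each $r$. On a Jordan block of size $a+a'$, the neutral element has trace $aa'$ on the first $a$ basis vectors. Therefore
\[
\la\Phi(\tau)\delta,\delta\ra=\sum_{p<q}m_{pq}\frac{(\delta_p-\delta_q)^2}{2|x_p-x_q|},\qquad m_{pq}=\sum_r\lambda^p_r\lambda^q_r .
\]
When all $a_p=1$, the function $b-\Phi$ is the Gibbons--Manton potential of \cite{Bi98}. In general $m_{pq}$ ranges from $\min(a_p,a_q)$, for $\sigma=0$, to $a_pa_q$, for principal $\sigma$. Counting the roots which vanish on the wall would always give $a_pa_q$. With two blocks, the Bielawski metric is positive definite at all points over $\tau$ exactly when
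\[
b\,|x_1-x_2|\ \geq\ \frac{n\,m_{12}}{2a_1a_2}.
\]

For $SU(2)$ this can be seen directly. Let $r=|x_1-x_2|$ and let $\rho$ be a non-zero $\su(2)$-triple. Up to conjugation and rotation, the non-constant solutions are
\[
T=\frac r2\left(\rho_1\coth r(t+s),\ \frac{\rho_2}{\sinh r(t+s)},\ \frac{\rho_3}{\sinh r(t+s)}\right),\qquad s\geq0 .
\]
The harmonic function $(t+r^{-1}\tanh rs)\,T_1-\rho_1/2$ vanishes at $t=0$. Hence $S=(1-\tanh rs)/r$. This tends to $0$ as $s\to\infty$, and equals $\Phi=1/r$ at the rigid solution $s=0$.

\end{document}
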